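\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pst}{P^{st}}

\begin{document}

\title{L\'evy walk dynamics in general mixed potentials:\\ tails and peaks of the stationary distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The L\'evy walk is a standard model of superdiffusion, but its stationary state in a trap has been known mainly for quadratic potentials, through moments, truncated series and simulations. From the energy balance of a single step, we treat single-well potentials that grow like $|x|^\beta$ for any $\beta>0$, including those tilted by a constant force. We prove convergence to a unique stationary distribution and determine its tails. For $\beta\le1$ they have Boltzmann form with an explicit effective temperature, which for $\beta<1$ and heavy-tailed running times is fixed by a zero of Kummer's function. For $\beta>1$ they are thinner than any Boltzmann tail, and we obtain three terms of the exponent. For exponential and power-law running times the density has two logarithmically divergent peaks, so it is never monomodal.
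\end{abstract}

\maketitle

\section{Introduction}

Diffusion is called anomalous when the mean squared displacement (MSD) does not grow linearly in time. Continuous time random walks produce this behavior from broad distributions of waiting times or of jump lengths \cite{MK}. The second choice gives L\'evy flights, whose MSD is infinite. The L\'evy walk removes the divergence by giving each step a running time $\tau$, drawn from a probability density function (PDF) $\phi(\tau)$, during which the particle travels at finite speed \cite{ZDK}.

Confined L\'evy flights are well understood. Their stationary PDF has power-law tails and becomes bimodal in potentials steeper than the harmonic one \cite{JMF,CGKMT}. Much less is known for L\'evy walks. In the model of Xu, Zhou, Metzler and Deng \cite{XZMD}, the particle obeys Newton's equation during each step and is then restarted with velocity $\pm v_0$. For the harmonic potential they computed low moments and a truncated Hermite series, and reported from simulations a crossover between monomodal and bimodal states. Zhou, Xu and Deng \cite{ZXD} extended this analysis to a constant force and to the mixed potential $-Fx+\gamma x^2/2$, using the kurtosis to describe the tails. Later work gave the asymptotic PDF and fractional moments in a constant force \cite{XMW}, and treated a harmonic trap that is switched on and off \cite{XZMD2}. In all these cases the end point of a step is an affine function of its starting point, which is what closes the Hermite recursion.

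Anharmonic potentials have been handled for two other renewal rules. If the velocity is only reversed, energy is conserved \cite{DCCM}. If it is redrawn from a Maxwell distribution, the Boltzmann distribution is stationary \cite{BS}. On the mathematical side, affine random recursions with multipliers bounded by one are known to have thin tails \cite{GG,HW,LK}. For the harmonic potential with special uniform running times, a theorem of Hitczenko and Weso{\l}owski \cite{HW} gives the leading term of the tail at renewal times (see Sec.~\ref{s3}). To our knowledge, the tails and peaks of the confined L\'evy walk have not been determined otherwise, even for the harmonic potential.

In this paper we determine both for single-well potentials with $V(x)\propto|x|^\beta$ at infinity. Let $M$ be the mass and $u=[V(x)-\min V]/(Mv_0^2)$. We show that the stationary PDF satisfies
\begin{equation}\label{main}
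-\ln\Pst(x)=
\begin{cases}
u\,[\kappa+o(1)], & 0<\beta\le1,\\[2pt]
u\,[\min(2-2/\beta,1)\ln u+\ln\ln u+\mathrm{const}+o(1)], & \beta>1,
\end{cases}
\end{equation}
as $|x|\to\infty$, with all constants and conditions given in Table~\ref{tab}. We also show that $\Pst$ diverges logarithmically at the two points where $u=1/2$, provided that a single step from the bottom of the well can go past the corresponding turning time.

Section~\ref{s2} defines the model, reduces the tail problem to one-step estimates, and derives the tails and peaks. Section~\ref{s3} applies the results to the mixed potential of \cite{ZXD}, and Sec.~\ref{s4} concludes. The appendices state the published theorems that we use and prove convergence in time.

\section{L\'evy walk in a general mixed potential}\label{s2}

\subsection{Introduction of the model}

We use units with $M=v_0=1$. Positive constants that may change from line to line are written $c$ and $C$.

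The potential is twice continuously differentiable and has exactly one critical point, a nondegenerate minimum. We shift coordinates so that the minimum is $V(0)=0$, and put $\omega^2=V''(0)$. We assume
\begin{equation}\label{V}
V'(x)\sim\pm\gamma_\pm|x|^{\beta-1}\quad\text{as }x\to\pm\infty,
\end{equation}
where $\beta,\gamma_\pm>0$, and $\gamma_+=\gamma_-=\gamma$ unless $\beta=1$. For $\beta<1$ we also assume $V''=o(V'^2)$ at infinity. Up to the shift, this class contains every confining potential of the form
\begin{equation*}
-Fx+\frac{\gamma}{\beta}(1+x^2)^{\beta/2},
\end{equation*}
and $\beta=2$ is the mixed potential of \cite{ZXD}.

The running time PDF is nonincreasing, with $\phi(0)=\phi(0+)<\infty$. At a jump it is assigned the mean of its one-sided limits. We assume
\begin{equation}\label{phi}
\langle\tau^2\rangle<\infty\qquad\text{or}\qquad \phi(\tau)\sim b\,\tau^{-1-\alpha}\quad\text{with }b>0,\ 0<\alpha\le2 .
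\end{equation}
This includes the exponential, power-law and uniform PDFs of \cite{ZXD}. If $\beta=2$ and $V$ is not exactly quadratic, we take $\phi$ continuous at the multiples of $\pi/\sqrt\gamma$. The survival probability is $\Phi(\tau)=\int_\tau^\infty\phi$.

Let $\xi_y(s)$, $s\in\R$, solve
\begin{equation*}
\ddot\xi_y=-V'(\xi_y),\qquad \xi_y(0)=y,\qquad \dot\xi_y(0)=1 .
\end{equation*}
A step with initial velocity $-1$ follows $\xi_y(-s)$. The positions at the renewal times $t_n$ therefore form the Markov chain
\begin{equation*}
X_{n+1}=\xi_{X_n}(\sigma_{n+1}),
\end{equation*}
where the signed running times $\sigma_n=\pm\tau_n$ are independent with PDF $\phi(|s|)/2$.

Denote by $a_-(E)<0<a_+(E)$ the solutions of $V=E$. The orbit $\xi_y$ has energy $E_y=V(y)+\frac12$ and period $T(E_y)$, where
\begin{equation}\label{T}
T(E)=2\int_{a_-}^{a_+}\frac{dx}{\sqrt{2[E-V(x)]}}\sim\sqrt{\frac2E}\;\frac{a_+-a_-}{\beta}\,\mathrm B\Big(\frac1\beta,\frac12\Big)\quad\text{as }E\to\infty,
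\end{equation}
and $\mathrm B$ is the beta function. The asymptotic form follows by dominated convergence, since for $0\le z\le1$ we have $V(a_\pm z)/E\to z^\beta$ and $E-V(a_\pm z)\ge cE(1-z)$.

The transition density of the chain is
\begin{equation}\label{K}
K(y,x)=\frac{1}{\sqrt{2[E_y-V(x)]}}\sum_{s:\,\xi_y(s)=x}\frac{\phi(|s|)}{2}
\end{equation}
for $V(x)<E_y$, and zero otherwise. On the same set define
\begin{equation}\label{Kbar}
\bar K(y,x)=\frac{G(y,x)}{\sqrt{2[E_y-V(x)]}},\qquad
G(y,x)=
\begin{cases}
\displaystyle\sum_{s:\,\xi_y(s)=x}\frac{\Phi(|s|)}{2\langle\tau\rangle}, & \langle\tau\rangle<\infty,\\[12pt]
2/T(E_y), & \langle\tau\rangle=\infty .
\end{cases}
\end{equation}
We will show that the chain has a unique stationary PDF $q$. We will also show that, from any initial distribution, the position $x(t)$ converges in distribution to $\Pst$, where
\begin{equation}\label{st}
q(x)=\int q(y)K(y,x)\,dy,\qquad \Pst(x)=\int q(y)\bar K(y,x)\,dy .
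\end{equation}
Existence and uniqueness are obtained below, and convergence in Appendix~\ref{appB}. Pointwise statements refer to the densities as given by \eqref{st}.

Two properties of the kernels will be needed. First, every step starts with unit speed and $\phi>0$ near zero. Hence $K(y,x)\ge c$ when $y$ lies in a bounded interval and $|x-y|$ is small enough. By iteration, the chain is irreducible and aperiodic, bounded intervals are small sets in the sense of Appendix~\ref{appA}, and a stationary $q$ is bounded below by a positive constant on each of them.

Second, comparison of a sum with an integral gives, for any nonincreasing PDF $\psi$ on $[0,\infty)$,
\begin{equation}\label{riemann}
\Big|\sum_{j\in\Z}\psi(|s+jT|)-\frac2T\Big|\le2\psi(0).
\end{equation}
The passage times in \eqref{K} and \eqref{Kbar} form two such progressions, and $T(E)\ge c/\sqrt E$ for $E\ge\frac12$. Therefore
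\begin{equation}\label{Kbound}
K(y,x)+\bar K(y,x)\le C\sqrt{\frac{1+V(y)}{V(y)+\frac12-V(x)}}\qquad\text{for }V(x)<E_y .
\end{equation}

\subsection{Energy-balance approach to the stationary distribution}\label{s2b}

Put $U_n=V(X_n)$. If $v=\dot\xi_{X_0}(\sigma_1)$, conservation of energy during the step gives
\begin{equation}\label{balance}
U_1-U_0=\tfrac12(1-v^2)\le\tfrac12 .
\end{equation}
A large excursion thus requires many steps, however heavy the tail of $\phi$ is.

We compare $\Pst$ with a trial profile $e^{-S(V(x))}$, where $c\le S'(u)\le C\ln(2+u)$. Test functions are a standard way to estimate stationary distributions \cite{MT,MP}. Here we need a sharp choice of $S$ and bounds on the density itself. For $D$ equal to $\R$ or to a half-line $\R_\pm$, let
\begin{equation*}
m_D(y)=\E\big[e^{S(U_1)-S(U_0)}\,\mathbf 1(X_1\in D)\,\big|\,X_0=y\big].
\end{equation*}

\subsubsection{Upper bound}

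Suppose that for some $p\ge0$ and all large $|y|$,
\begin{equation}\label{condU}
m_\R(y)\le1-c\,[1+V(y)]^{-p}.
\end{equation}
By \eqref{balance}, $m_\R$ is bounded on bounded intervals. So the drift criterion (A1) of Appendix~\ref{appA} applies to $W=e^{S(V)}$. It shows that $q$ exists and is unique, and that the stationary PDF $h$ of $U_n$ satisfies
\begin{equation}\label{moment}
\int_0^\infty(1+w)^{-p}e^{S(w)}h(w)\,dw<\infty .
\end{equation}

To turn this into a pointwise bound, set $h=0$ on the negative axis and define
\begin{equation*}
I(a)=\int_a^\infty\sqrt{\frac{1+w}{w-a}}\;h(w)\,dw .
\end{equation*}
By \eqref{st} and \eqref{Kbound}, $q(x)+\Pst(x)\le CI(V(x)-\frac12)$. Nondegeneracy of the minimum and \eqref{V} then give
\begin{equation*}
h(w)=\sum_\pm\frac{q(a_\pm(w))}{|V'(a_\pm(w))|}\le C\,w^{-1/2}(1+w)^{1/\beta}\,I\big(w-\tfrac12\big).
\end{equation*}
Insert this into the definition of $I(a)$, exchange the two integrals, and use Abel's identity $\int_a^{a'}[(w-a)(a'-w)]^{-1/2}dw=\pi$. The result is
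\begin{equation}\label{abel}
I(a)\le\frac{C}{\sqrt a}\int_{a-1/2}^\infty(1+w)^{1+1/\beta}h(w)\,dw,\qquad a>0 .
\end{equation}
For $a<0$ the definition gives $I(a)\le C|a|^{-1/2}$ directly. Together with \eqref{moment}, these estimates yield
\begin{equation}\label{bounded}
q(x)+\Pst(x)\le C\,\big|V(x)-\tfrac12\big|^{-1/2}.
\end{equation}
For $u=V(x)\to\infty$ they yield
\begin{equation}\label{upper}
\Pst(x)\le C\sup_{w\ge u-1}(1+w)^{p+1+1/\beta}e^{-S(w)}=e^{-S(u)+O(\ln u)} .
\end{equation}

\subsubsection{Lower bound}

Assume that $q$ exists. Suppose now that, for another trial function $S$ and some $u_0>0$,
\begin{equation}\label{condL}
m_D(y)\ge1\quad\text{for all }y\in D\text{ with }V(y)\ge u_0 .
\end{equation}
Let $f=(e^{S(V)}-e^{S(u_0)})_+\mathbf 1_D$ and $Kf(y)=\int K(y,x)f(x)\,dx$. Then $Kf\ge f$ everywhere: this is trivial where $f=0$ and follows from \eqref{condL} elsewhere. Moreover $c_0=\int_{V(y)<u_0}q(y)Kf(y)\,dy$ is positive, because $q>0$ and $K>0$ near the diagonal.

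For the stationary chain and $u>u_0$, define the upward flux
\begin{equation*}
J_D(u)=\PP(U_0\le u<U_1,\ X_1\in D).
\end{equation*}
Stationarity and \eqref{balance} give
\begin{align*}
\E[f(X_0);U_0\le u]&=\E[f(X_1);U_1\le u]\\
&\ge\E[f(X_1);U_0\le u]-\E[f(X_1);U_0\le u<U_1]\\
&\ge\E[f(X_0);U_0\le u]+c_0-e^{S(u+1/2)}J_D(u).
\end{align*}
All terms are finite, so
\begin{equation}\label{flux}
J_D(u)\ge c_0\,e^{-S(u+1/2)} .
\end{equation}

The flux bounds the density in two ways. A step counted in $J_{\R_\pm}(u)$ passes through $a_\pm(u)$ with speed at most one, and a step reaches a given signed time $s\ne0$ with probability $\Phi(|s|)/2$. Comparing with \eqref{Kbar}, we get for finite $\langle\tau\rangle$
\begin{equation}\label{same}
\Pst(a_\pm(u))\ge J_{\R_\pm}(u)/\langle\tau\rangle .
\end{equation}
Alternatively, $J_D(u)\le\PP(u-\frac12<U_0\le u)$. An orbit with such a starting point passes through each of $a_\pm(u)$, with speed at most one, at some time $|s|\le T_u/2$. Here $T_u$ is the maximum of $T$ on $[u,u+\frac12]$. Hence, for every $D$ and both signs,
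\begin{equation}\label{cross}
\Pst(a_\pm(u))\ge J_D(u)\times
\begin{cases}
\Phi(T_u/2)/(2\langle\tau\rangle), & \langle\tau\rangle<\infty,\\
2/T_u, & \langle\tau\rangle=\infty .
\end{cases}
\end{equation}
By \eqref{T}, $T_u$ grows at most like a power of $u$. We conclude that
\begin{equation}\label{lower}
\Pst(x)\ge e^{-S(u)+o(u)},\qquad u=V(x)\to\infty,
\end{equation}
in each of the following two situations:
\begin{itemize}
\item[(i)] condition \eqref{condL} holds for both half-lines;
\item[(ii)] it holds for one $D$, and $\ln\Phi(T_u/2)=o(u)$.
\end{itemize}

\subsection{Properties of L\'evy walk in a general mixed potential: tails and peaks}

Conditions \eqref{condU} and \eqref{condL} involve only one step, so they can be checked without knowing $q$. We now do this for every $\beta$. In each case \eqref{condU} holds for some $S$, which completes the proof that $q$ exists and is unique.

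\subsubsection{Tails for an asymptotically constant force, $\beta=1$}

Take $S(u)=ku$ with $k>0$. The force is bounded, so for fixed $s$ and $y\to\pm\infty$ the particle stays on its own side and $\dot\xi_y(s)\to1\mp\gamma_\pm s$. By \eqref{balance} and bounded convergence, both $m_\R(y)$ and $m_{\R_\pm}(y)$ tend to $\mu_{\gamma_\pm}(k)$, where
\begin{equation}\label{mu}
\mu_g(k)=\int_0^\infty\phi(\tau)\,e^{-kg^2\tau^2/2}\cosh(kg\tau)\,d\tau .
\end{equation}
This is the moment generating function of the energy gained in one step of the constant-force walk of \cite{ZXD}. It is strictly convex, with $\mu_g(0)=1$ and $\mu_g(\infty)=\infty$. Also $\mu_g(1)<1$, because $\cosh\zeta<e^{\zeta^2/2}$ for $\zeta\ne0$. Thus $\mu_g(k)=1$ has a unique positive root $\kappa(g)$, the Cram\'er exponent of that walk, and $\kappa(g)>1$.

Let $\kappa=\min\{\kappa(\gamma_+),\kappa(\gamma_-)\}$. For $k<\kappa$, condition \eqref{condU} holds. For $k>\kappa$, condition \eqref{condL} holds on at least one half-line, and on both if $\gamma_+=\gamma_-$. If $\gamma_+\ne\gamma_-$, we assume in addition that $\ln\Phi(\tau)=o(\tau^2)$, as is true for exponential and power-law running times. Then (ii) applies, since $T_u=O(\sqrt u)$. Letting $k\to\kappa$ in \eqref{upper} and \eqref{lower} gives
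\begin{equation}\label{tail1}
-\ln\Pst(x)\sim\min\{\kappa(\gamma_+),\kappa(\gamma_-)\}\,V(x).
\end{equation}

\subsubsection{Tails for a decaying force, $0<\beta<1$}

Again take $S(u)=ku$. Now $g=|V'(y)|\to0$, and the natural time variable is $\zeta=gs$. Put
\begin{equation*}
w_y(\zeta)=V\big(\xi_y(\zeta/g)\big)-V(y),\qquad H_y(\zeta)=\tfrac12\big[e^{kw_y(\zeta)}+e^{kw_y(-\zeta)}\big]-1,
\end{equation*}
so that
\begin{equation}\label{mH}
m_\R(y)-1=\int_0^\infty\phi(\tau)H_y(g\tau)\,d\tau .
\end{equation}

Fix $R$ and let $|\zeta|\le R$. As long as $|\xi_y-y|\le|y|/2$, the force is at most $Cg$. Then $|\dot\xi_y|\le1+CR$ and $|\xi_y-y|\le R(1+CR)/g$. The last bound is $o(|y|)$, because $g|y|\sim\gamma|y|^\beta$. So for large $|y|$ these bounds hold on the whole range $|\zeta|\le R$, and $\xi_y/y\to1$ uniformly there. It follows that
\begin{equation*}
w_y''=\frac{V''(\xi_y)\dot\xi_y^2-V'(\xi_y)^2}{g^2}\to-1,\qquad w_y(0)=0,\qquad|w_y'(0)|=1 .
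\end{equation*}
Hence $H_y$ converges to
\begin{equation*}
H(\zeta)=e^{-k\zeta^2/2}\cosh(k\zeta)-1
\end{equation*}
together with two derivatives, uniformly on bounded intervals. Since $H_y(0)=H_y'(0)=0$ and $w_y\le\frac12$, we also have $|H_y(\zeta)|\le C\min(\zeta^2,1)$.

Suppose first that $\langle\tau^2\rangle<\infty$ or $\alpha=2$. Then $L(t)=\int_0^t\tau^2\phi(\tau)\,d\tau$ is slowly varying and $t^2\Phi(t)=o(L(t))$. Split \eqref{mH} at $\tau=\varepsilon/g$, and let $|y|\to\infty$ and then $\varepsilon\to0$. As $H''(0)=k(k-1)$, we obtain
\begin{equation}\label{light}
\frac{m_\R(y)-1}{g^2L(1/g)}\to\frac{k(k-1)}2 .
\end{equation}

For $0<\alpha<2$ we have $\phi(\tau)\le C\tau^{-1-\alpha}$ for all $\tau$. Dominated convergence in \eqref{mH} gives
\begin{equation}\label{heavy}
\frac{m_\R(y)-1}{b\,g^\alpha}\to\int_0^\infty\frac{H(\zeta)}{\zeta^{1+\alpha}}\,d\zeta
=\frac12\Big(\frac k2\Big)^{\alpha/2}\sum_{n=0}^\infty\Gamma\Big(n-\frac\alpha2\Big)\frac{(2k)^n}{(2n)!}
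=\frac12\Big(\frac k2\Big)^{\alpha/2}\Gamma\Big(-\frac\alpha2\Big)\,{}_1F_1\Big(-\frac\alpha2;\frac12;\frac k2\Big).
\end{equation}
Here the hyperbolic cosine was expanded in powers, and the term $n=0$ comes from $e^{-k\zeta^2/2}-1$. Kummer's function in \eqref{heavy} equals $1$ at $k=0$, and all its other Taylor coefficients are negative. It therefore has exactly one positive zero $\kappa_\alpha$,
\begin{equation}\label{kummer}
{}_1F_1\Big(-\frac\alpha2;\frac12;\frac{\kappa_\alpha}2\Big)=0 .
\end{equation}
Since $\Gamma(-\alpha/2)<0$, the limit \eqref{heavy} has the sign of $k-\kappa_\alpha$. Since $H<0$ for $k=1$, we have $\kappa_\alpha>1$.

For any fixed $R$ and large $|y|$, a step that changes side has $g\tau>R$. Discarding these steps changes $m_\R$ by at most $e^{k/2}\Phi(R/g)$. Letting $R\to\infty$ shows that \eqref{light} and \eqref{heavy} also hold for $m_{\R_\pm}$ as $y\to\pm\infty$. Finally, $g$ decays like a power of $V(y)$. So \eqref{condU} holds for $k$ below the root, (i) holds for $k$ above it, and
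\begin{equation}\label{tail2}
-\ln\Pst(x)\sim V(x)\times
\begin{cases}
1, & \langle\tau^2\rangle<\infty\ \text{or}\ \alpha=2,\\
\kappa_\alpha, & 0<\alpha<2 .
\end{cases}
\end{equation}

In physical units, the tail has effective temperature $k_BT_{\rm eff}=Mv_0^2$ in the first case and $Mv_0^2/\kappa_\alpha$ in the second. Heavy-tailed running times thus make the stationary tail \emph{thinner}, by a factor in the exponent that depends on $\alpha$ alone. The series in \eqref{heavy} shows that $\kappa_\alpha\to1$ as $\alpha\to2$ and $\kappa_\alpha\to\infty$ as $\alpha\to0$. Equation \eqref{kummer} is also known from a different problem, the exit of Brownian motion through a square-root boundary \cite{BrSh}.

\subsubsection{Tails for a growing force, $\beta>1$}

Let $u=V(y)\to\infty$ and $g=\gamma^{1/\beta}(\beta u)^{1-1/\beta}$, so that $g\to\infty$. The part of the orbit with $|\dot\xi_y|\le2$ consists of two arcs around the turning points, on which $|\ddot\xi_y|=g[1+o(1)]$. Each arc is crossed in a time $O(1/g)$ and takes every velocity in $[-2,2]$ once. The starting point lies on one arc, and the turning points are half a period $T=T(E_y)$ apart. The PDF of $v$ in \eqref{balance} is therefore
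\begin{equation}\label{rho}
\rho_y(v)=\frac{1+o(1)}{2g}\sum_{j\in\Z}\phi\big(|jT/2+\delta_j|\big),\qquad|v|\le2,
\end{equation}
uniformly in $v$. The shifts $\delta_j=O(1/g)$ depend on $j$ only through its parity. Even $j$ correspond to steps that end on the starting side. By \eqref{T} there are three cases.

For $1<\beta<2$, $T\to\infty$. The terms with $j\ne0$ add up to at most $2\sum_{j\ge1}\phi(jT/4)\le8/T$, so the sum tends to $\phi(0)$.

For $\beta=2$, $T\to2\pi/\sqrt\gamma$. By dominated convergence the sum tends to $2\sqrt\gamma\,\chi/\pi$, where
\begin{equation}\label{chi}
\chi=\frac{\pi}{2\sqrt\gamma}\sum_{j\in\Z}\phi\Big(\frac{|j|\pi}{\sqrt\gamma}\Big).
\end{equation}
For quadratic $V$ no continuity of $\phi$ is needed. In that case $T$ is constant and $\delta_j\ne0$ unless $v=\pm1$, so the terms $j$ and $-j$ approach a jump of $\phi$ from opposite sides.

For $\beta>2$, $T\to0$. The sum is $4/T+O(1)$ by \eqref{riemann}, and $gT\sim2\sqrt{2u}\,\mathrm B(1/\beta,1/2)$.

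In all three cases $\rho_y(v)=\Lambda u^{-\nu}[1+o(1)]$, uniformly for $|v|\le2$ with $v\ne\pm1$, where
\begin{equation}\label{Lambda}
\nu=\min\Big(1-\frac1\beta,\frac12\Big),\qquad
\Lambda=
\begin{cases}
\phi(0)/(2\gamma^{1/\beta}\beta^{1-1/\beta}), & 1<\beta<2,\\[2pt]
\chi/(\sqrt2\,\pi), & \beta=2,\\[2pt]
1/[\sqrt2\,\mathrm B(1/\beta,1/2)], & \beta>2 .
\end{cases}
\end{equation}

For a real constant $d$, choose $S$ such that, for large $u$,
\begin{equation*}
S'(u)=k(u)=2\nu\ln u+\ln\ln u+d .
\end{equation*}
If $|v|\le2$, then $S(U_1)-S(u)=\frac12k(u)(1-v^2)+O(1/u)$. Steps with $|v|>2$ contribute at most $e^{S(u-3/2)-S(u)}=o(1)$ to $m_\R$. The remaining Gaussian integral gives
\begin{equation}\label{mlimit}
m_\R(y)=[1+o(1)]\,\Lambda u^{-\nu}e^{k(u)/2}\sqrt{\frac{2\pi}{k(u)}}+o(1)\to e^{(d-d_*)/2},\qquad d_*=\ln\frac{\nu}{\pi\Lambda^2}.
\end{equation}
So \eqref{condU} holds for $d<d_*$, and \eqref{condL} holds with $D=\R$ for $d>d_*$.

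It remains to justify \eqref{lower}. If $\beta>2$, or if $\beta=2$ and $\Phi(\pi/\sqrt\gamma)>0$, then (ii) applies. If $V$ is quadratic and $\Phi(\pi/\sqrt\gamma)=0$, then $J_{\R_\pm}=J_\R/2$ by symmetry, and \eqref{same} applies. In the remaining cases only $j=0$ survives in the limit of \eqref{rho}. Then \eqref{mlimit} also holds for $m_{\R_\pm}$, and (i) applies.

Integrating $k(u)$ and letting $d\to d_*$ in \eqref{upper} and \eqref{lower}, we arrive at
\begin{equation}\label{tail3}
-\ln\Pst(x)=u\Big[2\nu\ln u+\ln\ln u-2\nu+\ln\frac{\nu}{\pi\Lambda^2}+o(1)\Big],\qquad u=V(x).
\end{equation}
This has the same structure as de Bruijn's expansion of the Dickman function \cite{dB}. The running times enter only through $\phi(0)$ for $1<\beta<2$, and through the values of $\phi$ at multiples of the half period for $\beta=2$. For $\beta>2$ they do not enter at all.

Table~\ref{tab} collects \eqref{tail1}, \eqref{tail2} and \eqref{tail3}. Within our class, the equilibrium behavior $\ln\Pst\sim-V/(Mv_0^2)$ occurs if and only if $\beta<1$ and either $\langle\tau^2\rangle<\infty$ or $\alpha=2$.

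\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{2}
\begin{tabular}{|c|c|c|}
\hline
Potential & Running time & $-u^{-1}\ln\Pst(x)$, up to $o(1)$\\
\hline
$0<\beta<1$ & $\langle\tau^2\rangle<\infty$ or $\alpha=2$ & $1$\\
\hline
$0<\beta<1$ & $0<\alpha<2$ & $\kappa_\alpha$ from \eqref{kummer}\\
\hline
$\beta=1$ & any & $\min_\pm\kappa(\gamma_\pm)$ from \eqref{mu}\\
\hline
$1<\beta<2$ & any & $\Big(2-\dfrac2\beta\Big)\ln\dfrac{\beta u}{e}+\ln\ln u+\ln\dfrac{4(\beta-1)\gamma^{2/\beta}}{\pi\beta\,\phi(0)^2}$\\
\hline
$\beta=2$ & any & $\ln\dfrac ue+\ln\ln u+\ln\dfrac{\pi}{\chi^2}$\\
\hline
$\beta>2$ & any & $\ln\dfrac ue+\ln\ln u+2\ln\dfrac{\Gamma(1/\beta)}{\Gamma(1/\beta+1/2)}$\\
\hline
\end{tabular}
\caption{Tails of the stationary PDF as $u=V(x)\to\infty$, with $M=v_0=1$. ``Any'' means any $\phi$ allowed by the model assumptions. For $\beta=1$ with $\gamma_+\ne\gamma_-$, the lower bound on $\Pst$ also requires $\ln\Phi(\tau)=o(\tau^2)$.}\label{tab}
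\end{table}

\subsubsection{Peaks}

Let $x_\pm=a_\pm(\frac12)$ be the turning points of a step that starts at the bottom of the well. Let $s_\pm$ be the travel times from $0$ to $x_\pm$, and put $T_0=T(\frac12)=2(s_++s_-)$. By \eqref{bounded}, $\Pst$ can be unbounded only near $x_\pm$, and $q$ is bounded near $0$.

Let $x\to x_\pm$ and put $\delta=1-2V(x)\sim-2V'(x_\pm)(x-x_\pm)$. For fixed small $\eta>0$, \eqref{Kbound} shows that starting points with $|y|>\eta$ make a bounded contribution to \eqref{st}. Thus
\begin{equation}\label{near}
\Pst(x)=\int_{|y|\le\eta,\ 2V(y)+\delta>0}\frac{q(y)\,G(y,x)}{\sqrt{2V(y)+\delta}}\,dy+O(1).
\end{equation}
As $(y,x)\to(0,x_\pm)$, the passage times merge in pairs at the times $\pm s_\pm+jT_0$. Since $\Phi$ is continuous and nonincreasing, $G(y,x)$ tends to
\begin{equation*}
G_\pm=\frac1{\langle\tau\rangle}\sum_{j\in\Z}\Phi(|s_\pm+jT_0|)\quad\text{if }\langle\tau\rangle<\infty,\qquad G_\pm=\frac2{T_0}\quad\text{if }\langle\tau\rangle=\infty .
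\end{equation*}
This limit is positive exactly when $\Phi(s_\pm)>0$.

In \eqref{near} substitute $w=\mathrm{sgn}(y)\sqrt{2V(y)}$, for which $dy/dw\to1/\omega$ as $y\to0$. The integral of $(w^2+\delta)^{-1/2}$ over the part of a fixed neighborhood of $0$ where $w^2+\delta>0$ equals $\ln(1/|\delta|)+O(1)$, for either sign of $\delta$. Recall also that $q$ is bounded above and below near $0$. If $\Phi(s_\pm)>0$, it follows that
\begin{equation}\label{peak0}
c\,\ln\frac1{|x-x_\pm|}\le\Pst(x)\le C\,\ln\frac1{|x-x_\pm|}\qquad\text{near }x_\pm .
\end{equation}
If instead $\Phi$ vanishes strictly before $s_\pm$, then $G=0$ near $(0,x_\pm)$, and $\Pst$ is bounded near $x_\pm$.

The amplitude can be identified when $q$ is continuous at $0$. For $x$ near $0$, \eqref{Kbound} bounds $K(y,x)$ uniformly in $y$, and the passage times are continuous in $x$. Hence $q$ is continuous at $0$ if $\phi$ is continuous. The same holds for any allowed $\phi$ if $V$ is quadratic, because the passage times $(j\pi-\arctan\omega y)/\omega$ then avoid the jumps of $\phi(|s|)$ for almost every $y$. In both cases, if $\Phi(s_\pm)>0$, letting $\eta\to0$ gives
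\begin{equation}\label{peak}
\Pst(x)\sim\frac{q(0)\,G_\pm}{\omega}\,\ln\frac1{|x-x_\pm|},\qquad x\to x_\pm .
\end{equation}
In particular, whenever the running times are unbounded, $\Pst$ diverges at exactly two points and cannot be monomodal.

\section{L\'evy walk in a harmonic potential combined with a constant force field}\label{s3}

We restore physical units and take $V(x)=-Fx+\gamma x^2/2$, with $\omega=\sqrt{\gamma/M}$. In the variable
\begin{equation*}
z=\frac{\omega}{v_0}\Big(x-\frac F\gamma\Big)
\end{equation*}
a step is the map $z\mapsto z\cos\omega\sigma+\sin\omega\sigma$. It does not involve $F$, and its law is symmetric under reflection. By uniqueness, $\Pst$ is exactly symmetric about $F/\gamma$. The force therefore translates the distribution but does not produce the skewness reported in \cite{ZXD}. The dependence of the kurtosis on $F$ found there comes from taking moments about the origin.

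\subsection{Tails}

Here $u=z^2/2$, and \eqref{tail3} becomes
\begin{equation}\label{harm}
\ln\Pst(x)=-\frac{z^2}2\left[\ln\frac{\pi z^2\ln|z|}{e\,\chi^2}+o(1)\right],\qquad \chi=\frac\pi{2\omega}\sum_{j\in\Z}\phi\Big(\frac{|j|\pi}\omega\Big).
\end{equation}
The tail is thinner than any Gaussian, even when the mean running time is infinite. For the three families considered in \cite{ZXD},
\begin{equation*}
\chi=
\begin{cases}
\theta\coth\theta\quad\text{with }\theta=\dfrac{\pi\lambda}{2\omega}, & \phi(\tau)=\lambda e^{-\lambda\tau},\\[10pt]
\dfrac{\pi\alpha}{2\omega\tau_0}\displaystyle\sum_{j\in\Z}\Big(1+\frac{|j|\pi}{\omega\tau_0}\Big)^{-1-\alpha}, & \phi(\tau)=\dfrac{\alpha}{\tau_0}\Big(1+\dfrac\tau{\tau_0}\Big)^{-1-\alpha},\\[14pt]
\dfrac{\lfloor2r\rfloor+\lceil2r\rceil}{4r}, & \phi\ \text{uniform on }[0,2\pi r/\omega].
\end{cases}
\end{equation*}

One special case gives an independent check. For uniform $\phi$ with $2r$ an integer, the phase $\omega\sigma$ is uniform modulo $2\pi$. At renewal times, $Y=1+z^2$ then has the same law as $1+Y\cos^2\vartheta$ with an independent uniform angle $\vartheta$. The multiplier has the beta$(\frac12,\frac12)$ distribution, for which Theorem~4 of \cite{HW} states that $\ln\PP(Y\ge y)\sim-\frac12y\ln y$. This agrees with the leading term of \eqref{harm}.

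\subsection{Peaks}

The turning points are $x_\pm=F/\gamma\pm v_0/\omega$, and $s_\pm=\pi/(2\omega)$. The peak positions estimated from simulations in \cite{XZMD,ZXD} are thus exact. For exponential running times $\Pst=q$, and \eqref{peak} reads
\begin{equation}\label{harmpeak}
\frac{\Pst(x)}{\Pst(F/\gamma)}\sim\frac{\theta}{\pi\sinh\theta}\,\ln\frac1{\big||z|-1\big|},\qquad|z|\to1 .
\end{equation}
Both peaks are present for every $\lambda$. By \eqref{peak} they are also present for every power-law exponent $\alpha$, including $\alpha>2$. The crossover to a monomodal state described in \cite{XZMD,ZXD} therefore does not take place in the exact density for these two families. The singularity is integrable and its relative amplitude in \eqref{harmpeak} is exponentially small for large $\lambda/\omega$, which is consistent with its absence from histograms.

For uniform running times there is a true threshold. The density has two divergent peaks for $r>1/4$ and is bounded for $r<1/4$.

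\section{Conclusion}\label{s4}

We have extended the theory of confined L\'evy walks from quadratic potentials to single wells with any power-law growth. The walk converges to a unique stationary distribution, whose tails follow from the energy balance of one step. They change character at $\beta=1$ and $\beta=2$, and, for weak confinement, at $\alpha=2$. For the mixed potential of \cite{ZXD}, Eqs.~\eqref{harm} and \eqref{harmpeak} give explicit asymptotic forms for features that were previously described through the kurtosis and through simulations.

We have not determined the $o(u)$ corrections to the exponents or the value $q(0)$ in \eqref{peak}. For $\beta=1$ with unequal slopes, only the upper bound on the tail is proved when $\ln\Phi(\tau)=o(\tau^2)$ fails. Potentials with several wells and higher dimensions are not covered.

\appendix

\section{A brief account of the published results used}\label{appA}

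(A1) \emph{Drift criterion} \cite[Chaps.~10, 11 and 14]{MT}. A set $\mathcal C$ is small if, for some $n$, the $n$-step laws from all points of $\mathcal C$ dominate one nonzero measure. Suppose that an irreducible aperiodic chain satisfies $KW\le W-f+C\mathbf 1_{\mathcal C}$, with $W\ge0$ finite, $f\ge1$ and $\mathcal C$ small. Then it has a stationary probability, under which $f$ is integrable. Every $\sigma$-finite invariant measure is a multiple of it. From every starting point, each set of positive stationary probability is almost surely visited infinitely often.

(A2) \emph{Regenerative limit theorem} \cite[Sec.~VI.1]{As}. Suppose that the process after $\Theta_k$, including its later cycle lengths, is independent of $\Theta_0,\dots,\Theta_k$ and has a law that does not depend on $k$. If the cycle length has a density and a finite mean, then the law of the process converges in total variation to the normalized mean occupation measure of one cycle.

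(A3) \emph{Renewal theorems.} Let $\mathcal U$ be the renewal measure of a nonarithmetic law on $(0,\infty)$ with tail $Z(t)$ and infinite mean. Blackwell's theorem gives $\mathcal U([t,t+\Delta))\to0$ for each $\Delta>0$ \cite[Chap.~V]{As}. If $\ell(t)=\int_0^tZ$ is slowly varying, then $\ell(t)\,\mathcal U([t,t+\Delta))\to\Delta$ \cite{Uc}.

(A4) \emph{Insensitivity to shifts} \cite[Chap.~3]{Th}. For a sum of $k$ independent copies of a random variable with a density, the total variation distance between its law and any fixed translate tends to zero as $k\to\infty$.

(A5) \emph{Monotone density theorem} \cite[Theorem~1.7.2]{BGT}. If $Z$ is monotone and $\int_0^tZ\sim Ct^a$ with $a>0$, then $Z(t)\sim Ca\,t^{a-1}$.

\section{Derivation of the limit \eqref{st}}\label{appB}

We first construct regeneration times by the splitting method of \cite{ANN}. Consider a step from $y$ with velocity $+1$, followed by a step with velocity $-1$. The map $(\tau_1,\tau_2)\mapsto(X_2,t_2)$ is continuously differentiable jointly with $y$, and has Jacobian determinant $2$ at $y=\tau_1=\tau_2=0$. Apply the inverse function theorem at $y=0$ and small positive $\tau_1=\tau_2$. It gives an interval $\mathcal I_0$ around $0$, a rectangle $\mathcal I_1\times\mathcal I_2$ and $\varepsilon_0>0$ with the following property: for every $y\in\mathcal I_0$, the law of $(X_2,t_2)$ dominates $\varepsilon_0$ times the uniform law on the rectangle.

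Whenever the chain is in $\mathcal I_0$ and no trial is running, we start a trial of two steps. At its end we declare success with probability equal to the density of the uniform component with respect to the two-step law. Each trial succeeds with probability $\varepsilon_0$. Given success, its end point and its duration are uniform, independent of each other, and independent of the history before the trial. By (A1) the success times $\Theta_0<\Theta_1<\cdots$ are finite. They are regeneration times as in (A2), and the cycle length has a density.

Let $\PP_*$ refer to a walk started uniformly on $\mathcal I_1$. Let $N$ be its number of steps up to the first success, and $\Theta=t_N$. The event $\{n<N\}$ is decided before $\sigma_{n+1}$ is drawn, and $X_N$ has the law of $X_0$. Hence $\sum_{n\ge0}\PP_*(n<N,X_n\in\cdot)$ is an invariant measure. Its mass on $\mathcal I_0$ is at most $2/\varepsilon_0$, so the local lower bound on $K$ makes it finite on all bounded intervals. By (A1), $\langle N\rangle<\infty$ and
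\begin{equation}\label{occ}
\sum_{n\ge0}\PP_*(n<N,\ X_n\in\Omega)=\langle N\rangle\,Q(\Omega),\qquad Q(\Omega)=\int_\Omega q .
\end{equation}

\emph{Finite mean running time.} By \eqref{occ}, $\langle\Theta\rangle=\langle N\rangle\langle\tau\rangle$. For bounded measurable $f$, (A2) gives
\begin{equation*}
\E f(x(t))\to\frac1{\langle\Theta\rangle}\,\E_*\!\int_0^\Theta f(x(s))\,ds=\int dy\,q(y)\int_{-\infty}^\infty\frac{\Phi(|s|)}{2\langle\tau\rangle}\,f(\xi_y(s))\,ds .
\end{equation*}
Changing variables from $s$ to $x=\xi_y(s)$ gives \eqref{st}.

\emph{Infinite mean running time, $0<\alpha\le1$.} Let $X(t)$ be the position of the last renewal up to time $t$. We first show that its law tends to $Q$. Put $Z_\Omega(t)=\PP_*(\Theta>t,\ X(t)\in\Omega)$. This event contains the disjoint events $\{n<N,\ t_n\le t,\ X_n\in\Omega,\ \tau_{n+1}>t\}$. By \eqref{occ} and monotone convergence,
\begin{equation}\label{zlow}
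\liminf_{t\to\infty}\frac{Z_\Omega(t)}{\Phi(t)}\ge\langle N\rangle\,Q(\Omega).
\end{equation}
In the other direction, Wald's identity gives
\begin{equation*}
\ell(t):=\int_0^tZ_\R=\E_*\min(\Theta,t)\le\E_*\sum_{n=1}^N\min(\tau_n,t)=\langle N\rangle\int_0^t\Phi .
\end{equation*}
Thus $\ell(t)\sim\langle N\rangle\int_0^t\Phi$. With $\mathcal U$ the renewal measure of the $\Theta_k$, we have
\begin{equation}\label{ren}
\PP\big(X(t)\in\Omega,\ \Theta_0\le t\big)=\int_{[0,t]}Z_\Omega(t-s)\,\mathcal U(ds).
\end{equation}

For $\alpha<1$, (A5) gives $Z_\R\sim\langle N\rangle\Phi$. For any $\varepsilon>0$, \eqref{zlow} then gives $Z_\Omega\ge(1-\varepsilon)Q(\Omega)Z_\R$ beyond some time $t_*$. So \eqref{ren} is at least
\begin{equation*}
(1-\varepsilon)\,Q(\Omega)\,\big[\PP(\Theta_0\le t)-\mathcal U([t-t_*,t])\big],
\end{equation*}
and the bracket tends to one by (A3).

For $\alpha=1$, $\ell(t)\sim\langle N\rangle b\ln t$ is slowly varying. By (A3), and Fatou's lemma for the delay $\Theta_0$, every unit interval in $[t/2,t]$ has $\mathcal U$-mass at least $[1-o(1)]/\ell(t)$. By \eqref{zlow}, for suitable $t_*$ and large $t$, \eqref{ren} is at least
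\begin{equation*}
(1-\varepsilon)\,Q(\Omega)\,\frac{\langle N\rangle b}{\ell(t)}\sum_{t_*<i<t/2}\frac1i\ \longrightarrow\ (1-\varepsilon)\,Q(\Omega).
\end{equation*}
In both cases, applying the bound to $\Omega$ and to its complement shows that $\PP(X(t)\in\Omega)\to Q(\Omega)$.

The energy at time $t$ is $V(X(t))+\frac12$. Its law therefore converges, and the laws of $(x(t),\dot x(t))$ are tight. Fix $\Delta>0$. The process after $\Theta_k$ is independent of $\Theta_k$. So the total variation distance between the laws of $(x,\dot x)$ at times $t$ and $t+\Delta$ is at most the distance between the laws of $\Theta_k$ and $\Theta_k-\Delta$, plus $2\PP(\Theta_k>t)$. Letting $t\to\infty$ and then $k\to\infty$, and using (A4), we see that this distance tends to zero. By (A3), the probability of any renewal in $(t,t+\Delta]$ also tends to zero.

Every weak limit point of the law of $(x,\dot x)$ is consequently invariant under the Newtonian flow. Each energy level is a single closed orbit, on which the only invariant probability is uniform in time. The limit is therefore unique, and its position density is \eqref{st} with $G=2/T(E_y)$.

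\end{document}
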